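\documentclass[aps,prl,amsmath,amssymb,onecolumn]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{e}}

\begin{document}

\title{Exact spatial structure of quasi-localized vibrations in a nearly jammed network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations near jamming, quasi-localized vibrations have a core of negative energy whose radius grows as $p^{-1/4}$ when the pressure $p$ is lowered. We derive the structure of these modes in a statistically homogeneous, pre-stressed, three-dimensional network, exactly in the limit of many displacement components. At a small relative distance $\delta$ from the elastic instability, the rescaled squared displacement converges to the positive solution of $\nabla^2\chi=\chi-\chi^2$, and the energy density to $\chi(1-\chi)$. The core radius diverges as $(p\delta)^{-1/4}$ and the participation volume as $(p\delta)^{-3/4}$, with no adjustable prefactor. The first exponent is the measured one, while the second exceeds the fitted value $1/2$. We also prove that this regime ends at $p\ln^4(1/p)\sim\delta^3$. At lower pressures the mode develops a sharp peak and its core stops growing, up to logarithms.
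\end{abstract}

\maketitle

{\it Introduction}.
The thermal anomalies of glasses at low temperature~\cite{Zeller} are commonly traced to soft vibrations that involve few particles and coexist with phonons~\cite{Buchenau,Review}. Simulations have established several facts about these quasi-localized modes and the solids that host them.
(i) Their density grows as $\omega^4$ with the frequency $\omega$, and their displacements decay as $r^{-2}$~\cite{Lerner16,Mizuno17}.
(ii) In sphere packings at pressure $p$, Shimada, Mizuno, Wyart and Ikeda~\cite{SMWI} found that they have a core of negative energy. These authors measured the radii at which the energy density changes sign ($\xi_1$), the integrated energy is lowest ($\xi_2$), and the integrated energy turns positive ($\xi_3$). They fitted $\xi_{1,2,3}\propto p^{-1/4}$, and $V\propto p^{-1/2}$ for the participation volume.
(iii) Similar cores occur in the unstable modes of supercooled liquids~\cite{Saddles}.
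(iv) The response to a force dipole has a length that appears to diverge as $(p_c-p)^{-1/4}$ when the pre-stress is raised to an elastic instability at $p_c$. Disc packings lie about $4\%$ below $p_c$~\cite{Breakdown}.

To our knowledge, however, the structure in (ii) has not been calculated for an eigenmode of any nearly jammed system. Effective medium theory~\cite{Wyart10,DeGiuli14} and the perceptron~\cite{Franz} describe extended modes. Their extensions obtain soft spectra from an assumed distribution of local stability or stiffness~\cite{Ikeda19,Local}. Scaling arguments~\cite{Yan,Ji} and random-matrix calculations of the static response~\cite{Beltukov} provide lengths, but not the shape of a mode or the distribution of its energy.

In this letter we obtain both, in a network for which effective medium theory is exact. No defect is inserted: the modes arise from fluctuations of the contact geometry. We find an exact relation between the energy of a bond and its amplitude, which implies an unstable core. We then prove a scaling form for the whole mode, and determine the pressure at which it breaks down.

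{\it Methods}.
We consider a periodic cubic lattice of $N=L^3$ sites of unit mass. As in Wegner's orbital model~\cite{Wegner}, each displacement $\bu_i$ has $n$ components. Each bond $b=ij$ carries $\alpha n$ contacts, whose normals $\boldsymbol{\nu}_{b,s}$ are independent centered Gaussian vectors of covariance $I/n$. With $\bu_b=\bu_i-\bu_j$, the Hessian $H$ is defined by
\begin{equation}\label{model}
\bu\cdot H\bu=\sum_b\Big[\sum_{s=1}^{\alpha n}(\boldsymbol{\nu}_{b,s}\cdot\bu_b)^2-p\,|\bu_b|^2\Big],\qquad p>0 .
\end{equation}
This is the form taken by the harmonic energy of equally compressed contacts, since $(u^\parallel)^2-f(u^\perp)^2=(1+f)(u^\parallel)^2-f|\bu|^2$. Conditioning the normals on force balance changes none of our results (Appendix A). Uniform translations are removed, so matrices on sites act on vectors of zero sum. We always take $n\to\infty$ first.

Let $d_b$ be the dipole equal to $+1$ at $i$ and $-1$ at $j$. We write $Q_b=d_b^TQd_b$ for a matrix $Q$, and $D(\kappa)=\sum_b\kappa_bd_bd_b^T$ for bond stiffnesses $\kappa_b$. The effective medium equations are
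\begin{equation}\label{emt}
Q=[D(\kappa)-\omega^2]^{-1},\qquad \kappa_b=\frac{\alpha}{1+Q_b}-p .
\end{equation}
Their solutions with $Q>0$ are the stationary points of
\begin{equation}\label{action}
\cA(Q)=-\ln\det Q-\omega^2\Tr Q+\sum_b\big[\alpha\ln(1+Q_b)-pQ_b\big].
\end{equation}
Typical samples are described by the stiffest uniform solution, which we denote by $\kappa_b=k$, $Q=G$ and $G_b=R$.

At $\omega=0$ one has $kR=t\equiv(N-1)/3N$, which is the isostatic value of $\alpha$. In terms of the excess coordination $\epsilon=\alpha-t>0$, Eq.~(\ref{emt}) becomes $k+p+pt/k=\epsilon$. Its positive roots merge at
\begin{equation}
p_c=(\sqrt\alpha-\sqrt t\,)^2\simeq\tfrac34\epsilon^2 .
\end{equation}
We set $\delta=1-p/p_c$, so that $k\simeq\epsilon(1+\sqrt\delta)/2$ near jamming.

For $\delta>0$, $G$ is a strict local minimum of $\cA$ up to the frequency $\omega_1$ at which this solution ends, the bottom of the lowest phonon band. Following Ref.~\cite{SMWI}, we study modes with $\omega<\omega_1$. We define the barrier $S$ as the infimum of $\max[\cA(Q)-\cA(G)]$ over continuous paths that lead from $G$ to a point where $\cA<\cA(G)$.

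{\it Results}.
We first identify the modes. For a normalized eigenvector $\be$, let $q_{ij}=\be_i\cdot\be_j$, so that $q_b=|\be_i-\be_j|^2$. Let $E_b$ be half the bracket in Eq.~(\ref{model}), and let $E_i=\frac12\sum_{b\ni i}E_b$ be the energy of site $i$.

\begin{proposition}
Let $0\le\omega<\omega_1$. As $n\to\infty$ and then $\eta\to0$, the lowest eigenvalue lies within $\eta$ of $\omega^2$ with probability $e^{-n[S+o(1)]/2}$. Given this event, $(q,E)$ for the lowest mode converges in probability to a set of pairs of the form
\begin{equation}\label{mode}
\bar\tau q=\bar G-G,\qquad 2\bar\tau E_b=\bar k_b\bar G_b-kR .
\end{equation}
Here $\bar\tau>0$, and $(\bar G,\bar k)$ is a second solution of Eq.~(\ref{emt}). It satisfies $\cA(\bar G)=\max_{\tau\ge0}\cA(G+\tau q)=\cA(G)+S$.
\end{proposition}

The proof, in Appendix A, adapts the tilting method of Guionnet, Husson and Ducatez~\cite{GH,DGH}; related rates are obtained in Ref.~\cite{GHR}. Here it serves as a tool, and what follows holds for every pair in this set.

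Define the reduced intensity $x_b=\bar\tau q_b/(1+R)$. Since $\alpha=(k+p)(1+R)$, Eqs.~(\ref{emt}) and (\ref{mode}) give
\begin{equation}\label{law}
\bar k_b=\frac{k-px_b}{1+x_b},\qquad
E_b=\frac{p\,q_b}{2}\,\frac{x_c-x_b}{1+x_b},\qquad
x_c=\frac{k-pR}{p(1+R)} .
\end{equation}
The energy of a bond is thus a function of its own amplitude. It is negative exactly when $x_b>x_c$, and beyond that threshold it falls as the amplitude grows. This is the trend seen in Fig.~2 of Ref.~\cite{SMWI}. We call the set of bonds with $E_b<0$ the core.

A second exact relation follows from the identity $\sum_{b\ni i}\kappa_bQ_b=2[D(\kappa)Q]_{ii}+\sum_j\kappa_{ij}(Q_{jj}-Q_{ii})$, where $j$ runs over the neighbors of $i$. Applying it to both solutions and subtracting, we find
\begin{equation}\label{gauss}
E_i=\frac{\omega^2}{2}|\be_i|^2+\frac14\sum_j\bar k_{ij}\big(|\be_j|^2-|\be_i|^2\big).
\end{equation}
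At $\omega=0$ the energy density is therefore a Laplacian of the squared displacement, and the energies sum to zero. If the core were empty, every $x_b$ would equal $0$ or $x_c$. All $\bar k_b$ would then be positive, and Eq.~(\ref{gauss}) would force $|\be_i|^2$ to be constant. Every nonuniform mode of vanishing frequency thus has an unstable core.

We now approach jamming at $\omega=0$. Let $g_0=0.2527\ldots$ be the Green function of the cubic lattice at the origin, and define
\begin{equation}\label{ell}
\ell=\frac{\sqrt{g_0}}{2}\,[3(p_c-p)]^{-1/4},\qquad
\sigma=\delta\,\ell\sim(\delta^3/p)^{1/4},\qquad
\cL=\ln\frac1\epsilon .
\end{equation}
We let $\epsilon\to0$ with $0<\delta\le1/2$ and $L/\ell\to\infty$. The participation volume is $V=1/\sum_i|\be_i|^4$. The energy within a distance $r$ of the center of the mode is $\Lambda(r)$.

Let $\chi$ be the positive, decaying solution of
\begin{equation}\label{chi}
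\nabla^2\chi=\chi-\chi^2
\end{equation}
in three dimensions. It is unique up to translations and radially decreasing~\cite{Kwong}, and it equals $1$ at a single radius $\rho_1$. Integrating Eq.~(\ref{chi}) against $1$, $\chi$ and $\boldsymbol{r}\cdot\nabla\chi$ gives $\int\chi=\int\chi^2=\int|\nabla\chi|^2=\frac12\int\chi^3\equiv c_0$. The known bounce action of a cubic potential~\cite{Dine} corresponds to $c_0\approx131$.

\begin{theorem}
If $\sigma/\cL\to0$, the mode has a center such that, with $\chi=\chi(r_i/\ell)$,
\begin{equation}\label{profile}
|\be_i|^2\simeq\frac{\chi}{c_0\ell^3},\qquad
E_i\simeq\frac{p\sqrt\delta}{g_0c_0\ell^3}\,\chi(1-\chi).
\end{equation}
In each formula the summed absolute error is a vanishing fraction of the summed absolute value. The core coincides with a ball of radius $\xi_1$ up to $o(\ell^3)$ bonds, and
\begin{equation}\label{scaling}
\xi_1\simeq\xi_2\simeq\rho_1\ell,\qquad
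V\simeq c_0\ell^3\approx0.91\,(p_c-p)^{-3/4},\qquad
S\simeq\tfrac23c_0g_0\sigma .
\end{equation}
\end{theorem}

The proof is in Appendices B and C. Writing the local stiffness as $\kappa=k\exp[-2\sqrt\delta\,\phi(\boldsymbol{r}/\ell)]$ reduces the barrier problem to that of
\begin{equation}\label{cubic}
2g_0\sigma\int\Big[\tfrac12|\nabla\phi|^2+\tfrac12\phi^2-\tfrac13\phi^3\Big],
\end{equation}
whose lowest saddle is $\chi$. The mode thus occupies a critical droplet of the softened medium. Such instantons are familiar from electronic band tails~\cite{Cardy}, and the cubic one describes subgap states in superconductors~\cite{Lamacraft}. The main work here is to show that no rough or sharply peaked fluctuation is more probable.

At fixed small $\delta$, Eq.~(\ref{scaling}) gives $\xi_{1,2}\propto p^{-1/4}$ and $V\propto p^{-3/4}$ throughout the window $p\ll1$, $p\ln^4(1/p)\gg\delta^3$. This window cannot be extended. The cost of the droplet grows as $p^{-1/4}$, whereas softening the six bonds of one site costs at most $\cL+O(1)$.

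\begin{theorem}
If $\sigma/\cL\to\infty$, then $c\cL\le S\le\cL+C$. The largest $q_b$ exceeds that of all but $C\cL^3$ bonds by a factor of at least $c\,p^{-1/2}\cL^{-3}$. The core contains at most $\delta^{-3}\cL^{C}$ bonds. Here $c$ and $C$ are positive numerical constants.
\end{theorem}

The proof is in Appendix D. At fixed $\delta$, the core therefore grows at most as a power of $\ln(1/p)$ in the limit $p\to0$. The peaked modes are reminiscent of the bucklers of isostatic packings~\cite{Bucklers}.

We finally consider the far field and $\xi_3$ in the regime of Theorem 1. This step is an asymptotic matching and is not part of the theorems. Appendix C shows that
\begin{equation}\label{dipoles}
\bar\tau q\simeq\sum_b(k-\bar k_b)\,(Gd_b)(Gd_b)^T ,
\end{equation}
so the mode is an incoherent sum of dipole responses. The normalized intensity of one response, averaged over bond directions, has the tail $1/(16\pi^2g_0r^4)$. This tail adds to the exponentially decaying profile of Eq.~(\ref{profile}). By Eqs.~(\ref{law}) and (\ref{gauss}) it induces further sources, but these are smaller by $\ell^2/r^2$.

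For $\omega^2\ll\min(\omega_1^2,p_c-p)$ we may use the shape at $\omega=0$. Summing Eq.~(\ref{gauss}) over a ball of radius $\ell\ll r\ll L$ gives
\begin{equation}\label{Lambda}
\Lambda(r)\simeq\frac{\omega^2}{2}-\frac{\pi k\,r^2}{c_0\ell^4}\,|\chi'(r/\ell)|-\frac{k}{4\pi g_0r^3}.
\end{equation}
Since $\chi(\rho)\sim e^{-\rho}/\rho$, this changes sign, to logarithmic accuracy, at
\begin{equation}\label{xi3}
\xi_3\approx\max\Big\{\ell\ln\frac{k}{\omega^2\ell^2},\ \Big(\frac{k}{2\pi g_0\omega^2}\Big)^{1/3}\Big\}.
\end{equation}

{\it Discussion}.
Theorem 1 derives the unstable core and the exponent $1/4$ of Ref.~\cite{SMWI}, and supplies the full profiles. Its length has the same divergence, $(p_c-p)^{-1/4}$, as that observed for the dipole response~\cite{Breakdown}.

It also makes quantitative the proposal of Ref.~\cite{SMWI} that these modes are anomalous modes lowered by pre-stress. Appendix C gives $\sum_bq_b\simeq1/g_0$, so without pre-stress the same displacement field has Rayleigh quotient $p/g_0$. On the other hand, Eq.~(\ref{emt}) at $p=0$ reads $k+g_0\omega^2/3k\simeq\epsilon$. This places the onset of anomalous modes at $\omega_*^2\simeq p_c/g_0$. The two frequencies agree as $\delta\to0$, prefactor included.

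Three conclusions differ from the earlier picture. First, the participation volume scales as $\ell^3$. The volume $\ell^2\sim p^{-1/2}$ of Ref.~\cite{Yan} is a different quantity, namely the squared norm divided by the peak intensity for a profile $f(r/\ell)/r$. The participation volume of that profile is also of order $\ell^3$. The cores in Ref.~\cite{SMWI} span only a few diameters, so the fitted exponent may be pre-asymptotic, although our calculation cannot establish this.

Second, the core is stabilized by an exponentially screened shell. In Eq.~(\ref{Lambda}) the elastic far field carries only a fraction $O(1/\ell)$ of the compensating energy. For $\omega$ a fixed fraction of $\omega_1\sim\sqrt k/L$, the elastic entry in Eq.~(\ref{xi3}) is of order $L^{2/3}$ and independent of $p$. The observed growth of $\xi_3$, and its large ratio to $\xi_1$, correspond instead to the first entry.

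Third, a large core requires proximity to the elastic instability. Theorems 1 and 2 locate the end of the $p^{-1/4}$ law up to a constant factor in pressure. Taking $\delta\approx0.04$ from disc packings as a rough guide gives $\delta^3\sim10^{-4}$, below the pressures studied in Ref.~\cite{SMWI}. The crossover could be sought at lower pressures, or by rescaling the contact forces as in Ref.~\cite{Breakdown}.

These results are proved for the network of Eq.~(\ref{model}) at $n\to\infty$. Sphere packings have three components, correlated contacts and a large bulk modulus, and for them our results are predictions. Nor do we derive the $\omega^4$ law, which is attributed to the anharmonic selection of minima~\cite{Gurarie} and lies beyond the exponential accuracy of Proposition 1. The calculation does show that weak coordination and pre-stress suffice to produce the observed architecture, and it gives in Eqs.~(\ref{law}), (\ref{gauss}) and (\ref{profile}) relations that can be tested on existing eigenvectors.

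\medskip
{\it Appendix A: Proof of Proposition 1}.
Put $\lambda=\omega^2$, and let $\lambda_1$ be the lowest eigenvalue of $H$. Let $X_b$ be the matrix whose rows are the normals of bond $b$. We describe a field $\bu$ by $Q_{ij}=\bu_i\cdot\bu_j$ and $A_b=|X_b\bu_b|^2$, and write $(q,a)$ for these quantities when the field has unit norm. Constants in this appendix may depend on $N$.

{\it Typical samples}. We use the standard deterministic equivalent for sums of independent Wishart matrices~\cite{Couillet}. For large negative $\lambda$, the resolvent $\Gamma=(H-\lambda)^{-1}$ satisfies
\begin{equation}\label{typical}
\tfrac1n\operatorname{tr}\Gamma\to G,\qquad
\tfrac1n\Tr[\Gamma\,(d_bd_b^T\otimes X_b^TX_b)]\to A^0\equiv\frac{\alpha R}{1+R},\qquad
\tfrac1n\ln\det\Gamma\to N-1-\cA(G),
\end{equation}
where $\operatorname{tr}$ acts on components only. The last limit follows by integrating the first from $\lambda=-\infty$.

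For uniform stiffness, Eq.~(\ref{emt}) has the form $k=\Psi(k)$, with $\Psi$ concave in $k$ and decreasing in $\lambda$. Its largest root therefore has $\Psi'<1$ and is analytic for $\lambda<\omega_1^2$. A Stieltjes transform is singular at the lower end of its support, so the limiting spectrum has no weight below $\omega_1^2$. Moreover, $\Psi'$ is the row sum, hence the norm, of the matrix $\alpha(d_b^TGd_{b'})^2/(1+R)^2$. The second variation of $\cA$ at $G$ is thus at least $(1-\Psi')\Tr(G^{-1}dQ)^2$, and $S>0$.

For $\lambda<\omega_1^2$, redefine $\Gamma=\varphi(H)$. Here $\varphi$ is smooth, bounded above and away from zero, and equal to $1/(y-\lambda)$ for $y$ in the limiting spectrum. Then Eq.~(\ref{typical}) still holds. Call a sample regular if all $\|X_b\|\le B$, and if its spectral distribution and the quantities in Eq.~(\ref{typical}) are within $o(1)$ of their limits. When $\|X_b\|\le B$, these normalized traces are $O(n^{-1/2})$-Lipschitz functions of Gaussian entries of variance $1/n$. They therefore concentrate at speed $n^2$~\cite{GZ}. Irregular samples have probability at most $e^{-cB^2n}$, which is negligible for large $B$.

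{\it Upper bound}. For a small neighborhood $\mathcal U$ of $(Q,A)$, define
\[
Z(\mathcal U)=\Big(\frac{n}{2\pi e}\Big)^{n(N-1)/2}\int_{\mathcal U}e^{-n\,\bu\cdot(H-\lambda)\bu/2}\,d\bu .
\]
We omit factors $e^{n\,o(1)}$, where $o(1)$ vanishes as $n\to\infty$ and then $\eta$ and $\mathcal U$ shrink. The normalized volume at fixed $Q$ is $(\det Q)^{n/2}$, and $nA_b/Q_b$ is a chi-square variable with $\alpha n$ degrees of freedom. Hence
\begin{equation}\label{annealed}
-\tfrac2n\ln\mathbb E Z=\cA(Q,A)\equiv\cA(Q)+\alpha\sum_b(y_b-1-\ln y_b),\qquad y_b=\frac{A_b(1+Q_b)}{\alpha Q_b}.
\end{equation}

Suppose a regular sample has a unit vector $\be$ with parameters $(q,a)$ and $\be\cdot H\be\le\lambda+\eta$. Take $\bu=\sqrt\tau\,\be+(\Gamma/n)^{1/2}\boldsymbol\zeta$, with $\boldsymbol\zeta$ a standard Gaussian vector. With high probability, $\bu$ has parameters close to $(G+\tau q,A^0+\tau a)$, and $\bu\cdot(H-\lambda)\bu\le N-1+o(1)$. These typical $\bu$ fill a normalized volume $(\det\Gamma)^{1/2}$. Around that point, therefore,
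\begin{equation}\label{quenched}
Z\ge e^{-n\cA(G)/2}.
\end{equation}
By Markov's inequality, such a vector exists with probability at most $e^{-nJ/2}$, where
\[
J(q,a)=\sup_{\tau\ge0}\cA(G+\tau q,A^0+\tau a)-\cA(G).
\]
Since $p>0$, $\cA(G+\tau q)\to-\infty$ as $\tau\to\infty$. The ray is thus an admissible path, and $J\ge S$. The set of possible $(q,a)$ is compact and $J$ is lower semicontinuous. A finite cover gives $\mathbb P(\lambda_1\le\lambda+\eta)\le e^{-nS/2}$, with a strictly larger rate for modes outside any neighborhood of $\{J=S\}$.

{\it Lower bound}. Let $\mathbb P_Q$ be the law tilted by the average of $e^{-n\bu\cdot(H-\lambda)\bu/2}$ over fields with given $Q$. Up to a rotation of components, it replaces $X_b$ by $X_b(1+\bu_b\bu_b^T)^{-1/2}$. Under $\mathbb P_Q$, samples are regular with high probability, and $\lambda_1$ concentrates at speed $n$ around a mean that is continuous in $Q$.

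If $\lambda_1\ge\lambda-\eta$, we can bound $Z$ by the full Gaussian integral with matrix $H-\lambda+2\eta$, which gives $Z\le e^{-n\cA(G)/2}$. On regular samples with $\lambda_1\ge\lambda-\eta$, therefore,
\begin{equation}\label{density}
d\mathbb P_Q/d\mathbb P\le e^{n[\cA(Q)-\cA(G)]/2}.
\end{equation}
Follow any admissible path. At its end the right side is exponentially small, so the mean of $\lambda_1$ is below $\lambda$. At its start, Eq.~(\ref{quenched}) with $\tau=0$, which needs no soft vector, gives $d\mathbb P_G/d\mathbb P\ge e^{-o(n)}$. For $\lambda<\lambda'<\omega_1^2$, the event $\lambda_1>\lambda'$ is typical under $\mathbb P$ by the upper bound. It is thus not exponentially rare under $\mathbb P_G$, so the mean starts above $\lambda$.

At some point of the path the mean equals $\lambda$. There Eq.~(\ref{density}) gives $\mathbb P(|\lambda_1-\lambda|\le\eta)\ge e^{-n[\cA(Q)-\cA(G)]/2}$. Optimizing the path yields the rate $S/2$. The conditioned mode therefore concentrates on $\{J=S\}$.

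{\it The second solution}. Let $J(q,a)=S$, and stop the ray at any point where $\cA<\cA(G)$. This path has height exactly $S$. One of its highest points, $\bar G=G+\bar\tau q$, must be stationary, since otherwise a short gradient descent would lower the path. Equation~(\ref{annealed}) then forces $y_b=1$, that is, $A^0+\bar\tau a_b=\alpha\bar G_b/(1+\bar G_b)$. With $2E_b=a_b-pq_b$, this is Eq.~(\ref{mode}).

The ray has only one stationary point with $\tau>0$. Indeed, Eqs.~(\ref{law}) and (\ref{gauss}) require $p\sum_bq_b(x_c-x_b)/(1+x_b)=\lambda$ at any such point, and the left side decreases strictly with $\tau$.

{\it Force balance}. This condition involves only the sums $\sum_s\boldsymbol\nu_{b,s}$, which form one row of each $X_b$ after a rotation of the rows. These rows add a nonnegative energy, so the upper bound persists. They are independent of the other rows and add only $O(1/n)$ to the energy of the lowest mode of those rows, so the lower bound persists too.

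\medskip
{\it Appendix B: Estimates near jamming}.
From now on $\omega=0$, and $c,C$ are independent of $\epsilon$, $\delta$ and $L$.

{\it The stiffness functional}. Consider
\[
-\ln\det Q+\Tr D(\kappa)Q+\sum_b\Big[\kappa_b+p-\alpha-\alpha\ln\frac{\kappa_b+p}{\alpha}\Big].
\]
Its minimum over $\kappa$ is $\cA(Q)$, attained at the $\kappa(Q)$ of Eq.~(\ref{emt}). Its minimum over $Q$ is attained at $D(\kappa)^{-1}$, and we call it $\cA(G)+\cS(\kappa)$. Thus
\begin{equation}\label{dual}
\cS(\kappa(Q))\le\cA(Q)-\cA(G),\qquad \cA(D(\kappa)^{-1})-\cA(G)\le\cS(\kappa).
\end{equation}
At solutions of Eq.~(\ref{emt}), equality holds and $\cS$ is stationary. In the variables $\kappa_b=ke^{-w_b}$ we have $\cS=K(w)+\sum_bU(w_b)$, where
\[
K(w)=\ln\frac{\det D(e^{-w})}{\det D(1)}+t\sum_bw_b,\qquad
U(0)=0,\qquad U'(w)=\epsilon-\kappa-\frac{\alpha p}{\kappa+p}.
\]
Differentiation gives $U'(0)=0$ and $v\equiv U''(0)=(k^2-pt)/(k+p)\simeq\epsilon\sqrt\delta\simeq g_0/6\ell^2$. It also gives
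\begin{equation}\label{U}
U'''(w)=-\epsilon[1+O(\epsilon+w)]\quad(0\le w\le1),\qquad U'(w)\ge-C\epsilon e^{w}\quad(w\ge0).
\end{equation}

{\it The nonlocal term}. The function $K$ is invariant under constant shifts of $w$, and it vanishes at $w=0$ together with its gradient. Its Hessian is $\delta_{bb'}Y_{bb}-Y_{bb'}^2$, where $Y_{bb'}=\sqrt{\kappa_b\kappa_{b'}}\,d_b^TD(\kappa)^{-1}d_{b'}$ is the transfer-current projector~\cite{BP}. The associated quadratic form is
\begin{equation}\label{form}
\cE_\kappa(z)=\tfrac12\sum_{b,b'}Y_{bb'}^2(z_b-z_{b'})^2=\mathbb E\min_g\sum_b\kappa_b\,(z_b\,d_b^Th-d_b^Tg)^2 ,
\end{equation}
where $h$ is a Gaussian field of covariance $D(\kappa)^{-1}$. Both expressions equal $\Tr[(1-Y)zYz]$. In particular $K$ is convex and nonnegative. We write $\cE$ for the form at uniform $\kappa$.

The last expression in Eq.~(\ref{form}) increases with the weights $\kappa_b$ and with the covariance of $h$. For $0\le w\le\eta$ it follows that $e^{-\eta}\le\cE_\kappa/\cE\le e^\eta$. Integrating from $0$ to $w$, we find
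\begin{equation}\label{compare}
e^{-\eta}\cE(w)\le 2K(w)\le e^{\eta}\cE(w),\qquad
e^{-\eta}\cE(w)\le w\cdot\nabla K(w)\le e^{\eta}\cE(w).
\end{equation}
The mixed derivatives of $K$ are nonpositive, so $K(w)+K(w')\ge K(\min(w,w'))+K(\max(w,w'))$. Taking $w'$ equal to a constant $a$ gives, for any $w$,
\begin{equation}\label{layers}
K(w)\ge K(\min(w,a))+K((w-a)_+).
\end{equation}

{\it The uniform form}. By the maximum principle, $|Y_{bb'}|\ge c$ for bonds that share a site. Hence $\cE$ dominates a nearest-neighbor gradient energy. The lattice Sobolev inequality then gives, for $L\ge\ell$,
\begin{equation}\label{sobolev}
\max_bz_b^2\le\Big(\sum_bz_b^6\Big)^{1/3}\le C\|z\|_*^2,\qquad \|z\|_*^2\equiv\cE(z)+v\sum_bz_b^2 .
\end{equation}
The term in $v$ can be dropped if $z$ vanishes on half of the bonds.

In Fourier space $\cE$ has two gapped bands and one gapless band. The latter is quadratic at small wavevector, because $Y_{bb'}^2=O(r^{-6})$ has a finite second moment. To find its coefficient, take $z_b=(\zeta_i+\zeta_j)/2$ with $\zeta$ slowly varying. Shifting $g_i$ by $\zeta_ih_i$ in Eq.~(\ref{form}) replaces $z_b\,d_b^Th$ by $-\frac12(h_i+h_j)\,d_b^T\zeta$. Put $s_\mu=4\sin^2(\theta_\mu/2)$ and $s=s_1+s_2+s_3$. The coefficient of $\int|\nabla\zeta|^2$ is then the Brillouin zone average
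\[
\Big\langle\Big(1-\frac{s_1}{s}\Big)\frac{\cos^2(\theta_1/2)}{s}\Big\rangle
=g_0-\frac1{12}-\Big\langle\frac{\sin^2\theta_1}{s^2}\Big\rangle=\frac{g_0}{2}.
\]
The last average equals $\frac12\langle\cos\theta_1/s\rangle=\frac12(g_0-\frac16)$, by integration by parts. With three bonds per site, $\|\phi(\cdot/\ell)\|_*^2\simeq\frac12g_0\ell\int(|\nabla\phi|^2+\phi^2)$ for smooth $\phi$.

{\it Bounds along the ray}. Let $q$ be as in Proposition 1, and put $F(\tau)=\cA(G+\tau q)-\cA(G)\le S$. Along the ray, $x_b=\tau q_b/(1+R)$. As long as all $\kappa_b>0$, we have $w_b=\ln(1+x_b)-\ln(1-px_b/k)$. Define
\[
\hat w=\min(w,1),\qquad \cN=K(w)+\frac v2\sum_b\hat w_b^2,\qquad
T=\epsilon\sum_b\hat w_b^3,\qquad \mathcal R=\epsilon\,e^{\max w}\cN^3 .
\]
Equations~(\ref{compare}) and (\ref{layers}) give $\|\hat w\|_*^2\le C\cN$. While $\cN=O(\cL)$, and for $0<a\le1$,
\begin{equation}\label{counts}
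\#\{b:w_b\ge a\}\le C\cN^3a^{-6},\qquad T\le C\sigma^{-1/2}\cN^{3/2},\qquad \max w\le2+C\cN .
\end{equation}
The first bound is Eq.~(\ref{sobolev}). The second uses $\sum\hat w^3\le(\sum\hat w^2)^{3/4}(\sum\hat w^6)^{1/4}$ and $\epsilon v^{-3/4}\sim\sigma^{-1/2}$. For the third, split $w$ into layers of unit height with Eq.~(\ref{layers}). Each complete layer above the first has small support, and so contributes at least $c$ to $K$.

We shall use two inequalities,
\begin{align}
S&\ge\cN-CT-C\mathcal R,\label{first}\\
F(2\tau)&\le4S-cT+C\mathcal R.\label{second}
\end{align}
The first follows from Eqs.~(\ref{dual}), (\ref{U}) and (\ref{counts}).

For the second, write $F=\Tr\gamma(M)-\alpha\sum_b\gamma(x_b)$, with $\gamma(x)=x-\ln(1+x)$ and $M=\tau G^{-1/2}qG^{-1/2}$. The function $j(x)=4\gamma(x)-\gamma(2x)$ is convex, lies between $0$ and $2x$, and behaves as $4x^3/3$ at small $x$. The unit vectors $m_b=G^{1/2}d_b/\sqrt R$ satisfy $t\sum_bm_bm_b^T=1$ and $m_b^TMm_b=(1+k/t)x_b$. Jensen's inequality therefore gives
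\[
4F(\tau)-F(2\tau)\ge\sum_b\big[t\,j\big((1+k/t)x_b\big)-\alpha j(x_b)\big]\ge\sum_b\big[kx_bj'(x_b)-\epsilon j(x_b)\big].
\]
Since $k\ge(\epsilon-p)/2$, the last summand is at least $c\epsilon x_b^3$ when $x_b$ is below a small constant. Each of the $O(\cN^3)$ other bonds contributes at least $-2\epsilon x_b$. This proves Eq.~(\ref{second}).

\medskip
{\it Appendix C: Proof of Theorem 1}.
The condition $\sigma=o(\cL)$ implies $\delta\to0$. For $w=2\sqrt\delta\,\phi(\cdot/\ell)$, with $\phi\ge0$ smooth and compactly supported, Eqs.~(\ref{U}) and (\ref{compare}) reduce $\cS$ to Eq.~(\ref{cubic}). Let $\phi$ run over multiples of an approximation to $\chi$. By Eq.~(\ref{dual}) this gives an admissible path, so
\begin{equation}\label{upper}
S\le[\tfrac23c_0g_0+o(1)]\,\sigma .
\end{equation}

{\it The saddle has no peaks}. Fix a large constant $C_1$, and let $\tau_0$ be the first point of the ray at which $\cN=C_1\sigma$. By Eq.~(\ref{counts}) it is reached while all $\kappa_b>0$, with $\max w=o(\cL)$ and hence $\mathcal R=o(\sigma)$. Equation~(\ref{first}) gives $T\ge cC_1\sigma$. For large $C_1$, Eq.~(\ref{second}) then gives $F(2\tau_0)<0$. By Appendix A, the stationary point of the ray satisfies $\bar\tau\le2\tau_0$.

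The saddle $\bar w$ therefore has $\max\bar w=o(\cL)$, and it exceeds a fixed $\eta>0$ on only $O(\cL^3)$ bonds. Put $z=(\bar w-\eta)_+$. Equation~(\ref{layers}), convexity and stationarity give
\[
K(z)\le K(\bar w)-K(\bar w-z)\le z\cdot\nabla K(\bar w)=-\sum_bz_bU'(\bar w_b)\le\epsilon^{1-o(1)} .
\]
Equations~(\ref{compare})--(\ref{sobolev}), applied to $\min(z,1)$, then give $\max z\to0$. Since $\eta$ is arbitrary, $\max\bar w\to0$.

{\it Shape of the saddle}. Equations~(\ref{U}) and (\ref{compare}) now apply to $\bar w$ itself. From $\bar w\cdot\nabla\cS=0$ and $\cS=S$ we obtain
\begin{equation}\label{nehari}
\|\bar w\|_*^2\simeq\frac\epsilon2\sum_b\bar w_b^3\simeq6S .
\end{equation}
Write $\bar w=2\sqrt\delta\,(\phi_<+\phi_>)$, where $\phi_<$ contains the gapless band at wavevectors below $\ell^{-1/2}$. The two parts are orthogonal for $\|\cdot\|_*$, and each has squared norm $O(\ell)$. Hence $\ell^{-3}\sum\phi_>^2=O(1/\ell)$ and $\ell^{-3}\sum\phi_>^6=O(1)$, so $\phi_>$ does not contribute to the cubic term.

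The part $\phi_<$ interpolates to a function $\phi$ of $\boldsymbol r/\ell$. As $L/\ell\to\infty$, it can be cut off along slabs that carry a vanishing share of its norm, and regarded as a function on $\mathbb R^3$. Equations~(\ref{upper}) and (\ref{nehari}) become
\[
[1-o(1)]\int(|\nabla\phi|^2+\phi^2)\le\int\phi^3\le2c_0+o(1).
\]
The quotient $[\int(|\nabla\phi|^2+\phi^2)]^3/(\int|\phi|^3)^2$ has minimum $2c_0$, attained only at multiples of translates of $\chi$. Its normalized minimizing sequences are compact in $H^1$ up to translations~\cite{Kwong,Lions}. Therefore $\phi\to\chi$ in $H^1$ after centering.

{\it Observables}. We have $x_b\simeq\bar w_b$ uniformly, and $x_c\simeq2\sqrt\delta$. Thus $\chi_b\equiv x_b/x_c$ converges to $\chi$ in $L^2$ on the scale $\ell$, which identifies the core $\{\chi_b>1\}$. By Eq.~(\ref{law}), the sum rule $\sum_bE_b=0$ gives $\sum\chi_b\simeq\sum\chi_b^2\simeq3c_0\ell^3$. Since $\chi_b\ge0$ and $\int\chi=c_0$, the convergence also holds in $L^1$.

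Next, the matrix $P=G^{1/2}D(k-\bar k)G^{1/2}$ satisfies $0\le P\le\max\bar w$. As $\bar G-G=G^{1/2}P(1-P)^{-1}G^{1/2}$, Eq.~(\ref{dipoles}) holds in the sense of quadratic forms, within a factor $1+o(1)$. Now $k^2|Gd_b|^2\to g_0/3$, while $k^2(Gd_b)^TD(1)(Gd_b)=t$. Together with $\Tr q=1$, this gives $\sum_bq_b\simeq1/g_0$. Hence $q_b\simeq\chi_b/(3g_0c_0\ell^3)$, and Eq.~(\ref{law}) yields the energy in Eq.~(\ref{profile}) and the position of $\xi_2$.

Finally, the diagonal of Eq.~(\ref{dipoles}) expresses $|\be_i|^2$ as the convolution of $\chi_b$ with a summable kernel that decays as $r^{-4}$ on the lattice scale. This preserves convergence in $L^1$ and $L^2$ on the scale $\ell$. The first part of Eq.~(\ref{profile}) follows, and so does $V\simeq c_0\ell^3$.

\medskip
{\it Appendix D: Proof of Theorem 2}.
Lower the stiffness of the six bonds at one site from $k$ to $\kappa$. By Kirchhoff's theorem, $\det D$ is proportional to a weighted sum over spanning trees, each of which contains at least one of these bonds. Hence
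\[
\cS\le\ln\frac{\kappa}{k}-6\alpha\ln\frac{\kappa+p}{k+p}\le(6\alpha-1)\ln\Big(1+\frac kp\Big)\le\cL+C .
\]
The middle bound uses $\kappa/k\le(\kappa+p)/(k+p)$, and the first shows that $\cS\to-\infty$ as $\kappa\to0$. Equation~(\ref{dual}) gives $S\le\cL+C$.

Let $\tau_1$ be the point of the ray at which $e^{\max w}=1/(\epsilon\cL^3)$. For $\tau\le\tau_1$ and $\cN\le2\cL$, Eqs.~(\ref{counts}) and (\ref{first}) give $S\ge[1-o(1)]\cN$, because $\sigma\gg\cL$. By continuity, $\cN$ stays below $2\cL$ up to $\tau_1$. At $\tau_1$ the last bound of Eq.~(\ref{counts}) gives $\cN\ge c\cL$, so $S\ge c\cL$. At the same point,
\begin{equation}\label{peak}
\max_bx_b\simeq\frac1{\epsilon\cL^3},\qquad \#\{b:x_b\ge a\}\le C\cL^3a^{-6}\quad(0<a\le1).
\end{equation}
Since $x_b\propto q_b$, this proves the statement about the peak.

To bound the core, suppose that $\bar\tau\ge\cL^{22}\tau_1$. At $\tau=\cL^{22}\tau_1$ we then have $D(\kappa)\ge D(\bar k)>0$. The bonds with $\kappa_b>0$, that is with $x_b<k/p\sim1/\epsilon$, must therefore connect the lattice. By Eq.~(\ref{peak}) there are only $O(\cL^3)$ other bonds. Some cube of side $O(\cL^3)$ around the peak bond has none of them on its surface. A connecting path can be rerouted along this surface, so the ends of the peak bond are joined by $O(\cL^9)$ bonds with $x_b<k/p$.

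The quantity $\sqrt{q_b}=|\be_i-\be_j|$ obeys the triangle inequality, so $\max x\le C\cL^{18}/\epsilon$ at this $\tau$. But Eq.~(\ref{peak}) gives $\max x\simeq\cL^{19}/\epsilon$, a contradiction. Thus $\bar\tau<\cL^{22}\tau_1$.

A core bond has $x_b>x_c\ge c\sqrt\delta$ at $\bar\tau$, and hence $x_b\ge c\sqrt\delta\,\cL^{-22}$ at $\tau_1$. Equation~(\ref{peak}) bounds the number of such bonds by $\delta^{-3}\cL^C$.

\begin{thebibliography}{99}
\bibitem{Zeller} R. C. Zeller and R. O. Pohl, Phys. Rev. B {\bf 4}, 2029 (1971).
\bibitem{Buchenau} U. Buchenau, Yu. M. Galperin, V. L. Gurevich, and H. R. Schober, Phys. Rev. B {\bf 43}, 5039 (1991).
\bibitem{Review} E. Lerner and E. Bouchbinder, J. Chem. Phys. {\bf 155}, 200901 (2021).
\bibitem{Lerner16} E. Lerner, G. D\"uring, and E. Bouchbinder, Phys. Rev. Lett. {\bf 117}, 035501 (2016).
\bibitem{Mizuno17} H. Mizuno, H. Shiba, and A. Ikeda, Proc. Natl. Acad. Sci. USA {\bf 114}, E9767 (2017).
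\bibitem{SMWI} M. Shimada, H. Mizuno, M. Wyart, and A. Ikeda, Phys. Rev. E {\bf 98}, 060901(R) (2018); arXiv:1804.08865.
\bibitem{Saddles} M. Shimada, D. Coslovich, H. Mizuno, and A. Ikeda, SciPost Phys. {\bf 10}, 001 (2021).
\bibitem{Breakdown} E. Lerner, E. DeGiuli, G. D\"uring, and M. Wyart, Soft Matter {\bf 10}, 5085 (2014).
\bibitem{Wyart10} M. Wyart, Europhys. Lett. {\bf 89}, 64001 (2010).
\bibitem{DeGiuli14} E. DeGiuli, A. Laversanne-Finot, G. D\"uring, E. Lerner, and M. Wyart, Soft Matter {\bf 10}, 5628 (2014).
\bibitem{Franz} S. Franz, G. Parisi, P. Urbani, and F. Zamponi, Proc. Natl. Acad. Sci. USA {\bf 112}, 14539 (2015).
\bibitem{Ikeda19} H. Ikeda, Phys. Rev. E {\bf 99}, 050901(R) (2019).
\bibitem{Local} M. Shimada, H. Mizuno, and A. Ikeda, arXiv:1907.06851; arXiv:2009.00201.
\bibitem{Yan} L. Yan, E. DeGiuli, and M. Wyart, Europhys. Lett. {\bf 114}, 26003 (2016).
\bibitem{Ji} W. Ji, T. W. J. de Geus, E. Agoritsas, and M. Wyart, Phys. Rev. E {\bf 105}, 044601 (2022).
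\bibitem{Beltukov} D. A. Conyuh, D. V. Babin, I. O. Raikov, and Y. M. Beltukov, arXiv:2505.04554; D. V. Babin, I. O. Raikov, and Y. M. Beltukov, arXiv:2607.23768. The latter cites a forthcoming random-matrix study of quasi-local modes, which we have not seen.
\bibitem{Wegner} F. J. Wegner, Phys. Rev. B {\bf 19}, 783 (1979).
\bibitem{GH} A. Guionnet and J. Husson, Ann. Probab. {\bf 48}, 1436 (2020).
\bibitem{DGH} R. Ducatez, A. Guionnet, and J. Husson, arXiv:2403.05413.
\bibitem{GHR} A. Guionnet, J. Husson, and J. Reker, arXiv:2512.15953; arXiv:2610.25353.
\bibitem{Kwong} B. Gidas, W.-M. Ni, and L. Nirenberg, Adv. Math. Suppl. Stud. {\bf 7A}, 369 (1981); M. K. Kwong, Arch. Ration. Mech. Anal. {\bf 105}, 243 (1989).
\bibitem{Dine} M. Dine, R. G. Leigh, P. Huet, A. Linde, and D. Linde, Phys. Rev. D {\bf 46}, 550 (1992).
\bibitem{Cardy} J. L. Cardy, J. Phys. C {\bf 11}, L321 (1978).
\bibitem{Lamacraft} A. Lamacraft and B. D. Simons, Phys. Rev. Lett. {\bf 85}, 4783 (2000).
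\bibitem{Bucklers} P. Charbonneau, E. I. Corwin, G. Parisi, and F. Zamponi, Phys. Rev. Lett. {\bf 114}, 125504 (2015).
\bibitem{Gurarie} V. Gurarie and J. T. Chalker, Phys. Rev. B {\bf 68}, 134207 (2003).
\bibitem{Couillet} R. Couillet, M. Debbah, and J. W. Silverstein, IEEE Trans. Inf. Theory {\bf 57}, 3493 (2011).
\bibitem{GZ} A. Guionnet and O. Zeitouni, Electron. Commun. Probab. {\bf 5}, 119 (2000).
\bibitem{BP} R. Burton and R. Pemantle, Ann. Probab. {\bf 21}, 1329 (1993).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e C {\bf 1}, 223 (1984).
\end{thebibliography}

\end{document}
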